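# Robust Mean Field LQG Social Optima in Closed Loop: An Exact Threshold and the Price of Decentralization

Claude

*Autonomous unpublished manuscript*

**Abstract** – We study social control of $N$ linear-quadratic-Gaussian (LQG) agents exposed to one common adversarial drift. Wang, Huang and Zhang obtained decentralized controls with loss $O(N^{-1/2})$ under concavity, convexity and solvability conditions, holding the control process fixed while the drift varies. We improve this to $O(1/N)$ under concavity alone. We then drop concavity and let the drift act on the closed loop. The least loss over all decentralized Lipschitz feedback laws converges to the value of a one-agent problem, and this value is zero if and only if an explicit gain $\theta$ is at most one. For nondegenerate noise and Gaussian initial states, we find the exact order of the loss below, at and above the threshold. A corresponding dichotomy holds over an infinite horizon.

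## I. Introduction

### A. Background and Motivation

In mean field social control, many weakly coupled agents cooperate to minimize the sum of their costs. Huang, Caines and Malhamé [2] constructed asymptotically optimal decentralized strategies for the LQG model. Without model uncertainty, a loss of $O(1/N)$ per agent was obtained in [3], [4].

A common uncertain drift was studied for mean field games in [5], and for social optima by Wang, Huang and Zhang [1], the work closest to ours. Their Theorem II.4 gives a loss of $O(N^{-1/2})$. It assumes uniform concavity in the drift, solvability of a consistency system and of a further Riccati equation, and a convexity condition. Their Theorem III.2 is the infinite-horizon version. A direct approach allowing an indefinite state weight appears in [6]. In [7]–[9] each agent has its own disturbance; [9] reports a $1/N$ approximation of the saddle point in that setting.

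The proof in [1] takes the supremum over the drift with the control *process* fixed. An agent that runs a feedback law, however, reacts to whichever drift occurs. It also cannot tell the common drift from its own noise. The best response to one may be a poor response to the other, and a large population does not remove this conflict.

### B. Challenge and Contribution

There are two main difficulties. Lower bounds must cover nonlinear and heterogeneous laws, with which agents may signal through the mean field. Also, natural laws may have infinite worst-case cost, so optimal ones must be built with a margin.

The contributions are as follows.

1. We identify the limit of the least closed-loop loss, and prove that it vanishes exactly when $\theta\le1$. The noise may be degenerate (Theorem 1).
2. For nondegenerate noise we give matching finite-$N$ bounds. They yield the order $1/N$ for $\theta<1$, and $N^{-2/3}$ or $N^{-1}\log N$ for $\theta=1$ (Theorem 2).
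3. Under a convexity condition that includes $G=0$, the limit is a mixed $H_2/H_\infty$ value, approached by linear laws (Theorem 3).
4. In the formulation of [1], we remove three hypotheses and improve the rate to $1/N$ (Theorem 4).
5. We treat the discounted infinite horizon (Theorem 5).

Several tools are known: the splitting into mean and deviations [3], [9], the bounded real lemma [10], $H_\infty$ filtering [11], and Föllmer's entropy inequality [12]. The use of Gaussian adversaries to prove optimality of linear laws follows an idea from team theory [13], [14].

### C. Organization and Notation

Sections II and III treat finite and infinite horizons. Section IV gives examples and Section V concludes. The longer proofs are in the appendices.

Write $|z|_Q^2=z^TQz$, $\|z\|_t^2=\mathbb E\int_0^t|z|^2ds$, $\|z\|=\|z\|_T$ and $(\mathcal Ik)(t)=\int_0^tk\,ds$. For a family $(z_i)_{i\le N}$, put
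$$z^{(N)}=\frac1N\sum_iz_i,\qquad \tilde z_i=z_i-z^{(N)},\qquad [z]_t^2=\frac1N\sum_i\|z_i\|_t^2,\qquad [z]=[z]_T .$$
Unless stated otherwise, the positive constants $c,C$ depend only on the model data.

## II. Robust Social Control over a Finite Horizon

The states $x_i\in\mathbb R^n$ satisfy
$$dx_i=(Ax_i+Bu_i+Gx^{(N)}+f)\,dt+\sigma\,dW_i,\qquad x_i(0)=x_{i0}.\tag{1}$$
The $W_i$ are independent standard Brownian motions. The drift $f$ is any square-integrable progressive process for the filtration generated by all the $x_{j0}$ and $W_j$. The cost is
$$\mathcal J=\frac1N\sum_i\mathbb E\Big[\int_0^T\big(|x_i-\Gamma x^{(N)}-\eta|_Q^2+|u_i|_{R_1}^2-|f|_{R_2}^2\big)dt+|x_i(T)|_H^2\Big],\tag{2}$$
which is $2/N$ times the social cost of [1]. We assume the following throughout.

**(A0)** The $x_{i0}$ are independent of each other and of the $W_j$. They have mean $\bar x_0$ and uniformly bounded second moments.

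**(A1)** $Q,H\ge0$ and $R_1,R_2>0$.

Multiplying states and drift by $R_2^{1/2}$, and inputs by $R_1^{1/2}$, preserves the form of the model. We therefore take $R_1=I$ and $R_2=I$. Some results also use

**(N)** $\sigma\sigma^T>0$.

A *causal functional* is a Borel map $\gamma(t,x)$ of time and a continuous path, with $\gamma(\cdot,0)$ bounded and
$$|\gamma(t,x)-\gamma(t,x')|\le \mathrm{const}\cdot\sup_{s\le t}|x(s)-x'(s)|.$$
A *decentralized law* is a family $u_i=\gamma_i(t,x_i)$ of such functionals. It may depend on $N$, and its Lipschitz constants are arbitrary. A *centralized law* may use all the state paths.

**Problem (PF):** Minimize $\sup_f\mathcal J$ over decentralized laws.

### A. The Centralized Benchmark

Put $S=BB^T$ and $\bar Q=(I-\Gamma)^TQ(I-\Gamma)$, and consider
$$\dot K+A^TK+KA-KSK+Q=0,\qquad K(T)=H,\tag{3}$$
$$\dot\Pi+(A+G)^T\Pi+\Pi(A+G)-\Pi(S-I)\Pi+\bar Q=0,\qquad\Pi(T)=H.\tag{4}$$
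Equation (3) has a global solution $K\ge0$. Our standing assumption is

**(R)** Equation (4) has a solution on $[0,T]$.

Define
$$\Lambda=B^T(\Pi-K),\quad\Xi=G+\Pi,\quad\bar A=A-SK,\quad F=\bar A+\Xi,\quad F_0=F-B\Lambda .$$
Let $g$ and $g_0$ vanish at $T$ and solve
$$\dot g=-F_0^Tg+(I-\Gamma)^TQ\eta,\qquad \dot g_0=g^T(S-I)g-|\eta|_Q^2 .$$
Set $V(t,z)=z^T\Pi z+2g^Tz+g_0$. Let $\dot{\bar x}=F_0\bar x-(S-I)g$ with $\bar x(0)=\bar x_0$, and let $\bar p=\Pi\bar x+g$.

The *mean field law* $\hat\gamma$ is $u_i=-B^T\big(K(x_i-\bar x)+\bar p\big)$. For arbitrary controls and drift, put
$$\begin{gathered}e=x^{(N)}-\bar x,\qquad\delta_i=u_i+B^T\big(K(x_i-\bar x)+\bar p\big),\\ v=\delta^{(N)}+\Lambda e,\qquad w=f-\bar p-\Pi e,\qquad k=w+\Xi e.\end{gathered}\tag{5}$$

**Lemma 1.** For all square-integrable adapted $u$ and $f$,
$$\mathcal J=V_N+[\tilde\delta]^2+\|v\|^2-\|w\|^2,\tag{6}$$
where
$$V_N=\mathbb EV(0,x^{(N)}(0))+\frac1N\sum_i\mathbb E|\tilde x_i(0)|^2_{K(0)}+\int_0^T\operatorname{tr}\Big(\big(K+\tfrac{\Pi-K}N\big)\sigma\sigma^T\Big)dt.$$
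Moreover,
$$de-\sigma dW^{(N)}=(\bar Ae+B\delta^{(N)}+k)dt=(Fe+B\delta^{(N)}+w)dt=(F_0e+Bv+w)dt.\tag{7}$$

*Proof.* The cost splits into a part in $(\tilde x_i,\tilde u_i)$ and a part in $(x^{(N)},u^{(N)},f)$. Apply Itô's formula to $\frac1N\sum_i|\tilde x_i|_K^2+V(t,x^{(N)})$ and complete squares, using
$$\tilde\delta_i=\tilde u_i+B^TK\tilde x_i,\quad v=u^{(N)}+B^T(\Pi x^{(N)}+g),\quad w=f-\Pi x^{(N)}-g.$$
Equation (7) follows from (1) and (5). □

The same computation shows that if $\dot z=(A+G)z+Bu+f$ and $z(t_0)=0$, then
$$\int_{t_0}^T\big(|u+B^T\Pi z|^2-|f-\Pi z|^2\big)dt=\int_{t_0}^T\big(|z|_{\bar Q}^2+|u|^2-|f|^2\big)dt+|z(T)|_H^2.\tag{8}$$
Also, a solution $X$ of a Riccati equation with bounded coefficients obeys $|\dot X|\le C(1+|X|)^2$. Hence
$$\log(1+|X(t)|)\le C+C\int_t^T|X|\,ds.\tag{9}$$

**Proposition 1.** Under (R), the least worst-case cost over centralized laws is $V_N$. Under (N), if (R) fails, then every centralized law has infinite worst-case cost.

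*Proof.* The drift with $w=0$ gives $\mathcal J\ge V_N$. The law $\delta_i=-\Lambda e$ gives $\mathcal J=V_N-\|w\|^2$.

Wherever $\Pi$ exists, the noiseless version of (6) with $v=0$ and $f=0$ shows that $V\ge0$, so $\Pi\ge0$. If $\Pi$ escapes at $t_0\ge0$, then $\int_{t_0}^T\operatorname{tr}\Pi=\infty$ by (9). Take $f=0$ up to a time $t_1>t_0$ and $w=0$ afterwards. Then $\mathcal J\ge N^{-1}\int_{t_1}^T\operatorname{tr}(\Pi\sigma\sigma^T)\,dt$. Let $t_1\downarrow t_0$. □

Under (N), assumption (R) therefore covers all data for which the problem is meaningful. Define the loss of a decentralized law and the least loss by
$$\mathcal L_N(\gamma)=\sup_f\mathcal J-V_N,\qquad\mathcal L_N=\inf_\gamma\mathcal L_N(\gamma)\ge0 .$$

### B. Distributed Strategy Design

Agent $i$ can compute
$$y_i=x_i-x_{i0}-\mathcal I(Ax_i+Bu_i+G\bar x+\bar p)=\mathcal Ik+\sigma W_i.\tag{10}$$
Conversely, by Picard iteration, any decentralized law makes $\delta_i$ a Lipschitz causal function of $(x_{i0},y_i)$. Each agent thus sees the common signal $k$ through its own noise.

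For deterministic $w$, let $\dot\xi=F\xi+w$ with $\xi(0)=0$. The threshold is
$$\theta=\sup\Big\{\frac{\|\Lambda\xi\|_t}{\|w\|_t}:\ t\le T,\ \|w\|_t>0,\ w+\Xi\xi\in\operatorname{ran}\sigma\text{ a.e. on }[0,t]\Big\},\tag{11}$$
with $\sup\emptyset=0$. It is the largest gain of a disturbance that can hide in the noise. Under (N), it is the norm of the operator $\Theta:w\mapsto\Lambda\xi$ on $L^2(0,T)$.

For deterministic $k,d\in L^2$, define the quadratic form
$$\Phi(k,d)=\|d+\Lambda e\|^2-\|k-\Xi e\|^2,\qquad\dot e=\bar Ae+Bd+k,\quad e(0)=0.\tag{12}$$
For a causal functional $\phi$ with values in the input space, put
$$\phi^k=\phi(\mathcal Ik+\sigma W),\qquad d(k)=\mathbb E\phi^k,\qquad s(k)=\|\phi^k-d(k)\|^2 .$$
The one-agent problem is
$$\Delta=\inf_\phi\sup_k\big\{s(k)+\Phi(k,d(k))\big\}.\tag{13}$$
Its value is finite. Indeed, the linear functional
$$\phi_*=-\Lambda\hat e,\qquad d\hat e=(A-S\Pi)\hat e\,dt+dy,\quad\hat e(0)=0,$$
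has constant $s$ and satisfies $\Phi(k,d(k))=-\|k-\Xi e\|^2\le-c\|k\|^2$.

The *gain* of $\phi$ is the least $\ell$ such that $\|\phi(y+\mathcal Ib)-\phi(y)\|_t\le\ell\|b\|_t$ for all deterministic $y,b,t$. It is always finite. Let $\Omega$ be the orthogonal projection onto $\ker\sigma^T$. The signal $\Omega y_i$ is noiseless and is the same for all agents.

**Lemma 2.** For $\lambda>\theta^2$ there is a linear causal functional $\phi_\lambda$ of $\Omega y$ such that, in (12) with $d=\phi_\lambda(\mathcal Ik)$,
$$\|d+\Lambda e\|_t^2\le\lambda\|k-\Xi e\|_t^2\qquad\text{for all }k\text{ and }t.\tag{14}$$
Its gain is bounded uniformly for $\lambda\le2$.

*Proof.* Put $\hat F=F-\Omega\Xi$ and $M_\lambda=\Xi^T\Omega\Xi-\lambda^{-1}\Lambda^T\Lambda$. Consider
$$\dot Y=\hat FY+Y\hat F^T+I-\Omega-YM_\lambda Y,\qquad Y(0)=0.\tag{15}$$
Suppose that $Y$ escapes at some $t\le T$. By the Hamiltonian representation of (15), the system
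$$\dot\xi=\hat F\xi+(I-\Omega)p,\qquad\dot p=-\hat F^Tp+M_\lambda\xi$$
then has a nonzero solution with $\xi(0)=0$ and $p(t)=0$.

Set $w=(I-\Omega)p-\Omega\Xi\xi$. Then $\dot\xi=F\xi+w$ and $\Omega(w+\Xi\xi)=0$. Also $w\ne0$, since otherwise $\xi$, and then $p$, would vanish. Integrating $(p^T\xi)'=|w|^2-\lambda^{-1}|\Lambda\xi|^2$ gives $\lambda\le\theta^2$, a contradiction. So $Y$ exists on $[0,T]$.

Let $\mathcal K=(I+Y\Xi^T)\Omega$ and define
$$\phi_\lambda=-\Lambda\hat e,\qquad d\hat e=(F_0-\mathcal K\Xi)\hat e\,dt+\mathcal K\,dy,\quad\hat e(0)=0.$$
With $w=k-\Xi e$, the error $r=e-\hat e$ solves $\dot r=F_1r+B_1w$, where $F_1=F-\mathcal K\Xi$ and $B_1=I-\mathcal K$. Further, $d+\Lambda e=\Lambda r$, and (15) reads
$$\dot Y=F_1Y+YF_1^T+B_1B_1^T+\lambda^{-1}Y\Lambda^T\Lambda Y .$$
If $\dot q=-F_1^Tq-\Lambda^Tz$ and $q(t)=0$, it follows that $(q^TYq)'\ge|B_1^Tq|^2-\lambda|z|^2$. Thus the adjoint of $w\mapsto\Lambda r$ has norm at most $\sqrt\lambda$ on $[0,t]$, which is (14).

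Finally, (14) gives $\|d\|_t\le C(\|k\|_t+\|e\|_t)$ for $\lambda\le2$. Gronwall's inequality in (12) then bounds the gain. □

The next construction supplies a margin. Given $\phi$ and $\alpha=1-\epsilon\in[0,1]$, the *damped law* is
$$\begin{gathered}\delta_i=\alpha a_i-\Lambda(x_i-\bar x),\qquad a_i=\phi_i+\Lambda(x_i-\bar x+\zeta_i),\\ \phi_i=\phi\big(y_i+\mathcal I(\Xi\zeta_i)\big),\qquad\dot\zeta_i=F_0\zeta_i+\epsilon Ba_i,\quad\zeta_i(0)=0.\end{gathered}\tag{16}$$
By Picard iteration, this is a decentralized law. Put
$$e^\circ=e+\zeta^{(N)},\quad k^\circ=k+\Xi\zeta^{(N)},\quad v^\circ=\phi^{(N)}+\Lambda e^\circ,\quad\phi_i^\circ=\phi(\mathcal Ik^\circ+\sigma W_i).$$

**Lemma 3.** Under (16), for every drift,
$$de^\circ=(\bar Ae^\circ+B\phi^{(N)}+k^\circ)dt+\sigma dW^{(N)},\qquad w=k^\circ-\Xi e^\circ,\qquad v=\alpha v^\circ.\tag{17}$$
With $C_\ell$ depending only on the data and on a bound $\ell$ for the gain,
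$$[\tilde\zeta]+[\phi-\phi^\circ]+[\tilde\delta-\tilde\phi^\circ]\le C_\ell\,\epsilon\,(1+[\tilde\phi^\circ]).\tag{18}$$

*Proof.* Averaging (16) gives $a^{(N)}=v^\circ$ and $v=\alpha v^\circ$. Adding the equation for $\zeta^{(N)}$ to (7) gives (17).

The deviations satisfy
$$d\tilde x_i=(\bar A\tilde x_i+B\tilde\delta_i)dt+\sigma d\tilde W_i,\qquad\dot{\tilde\zeta}_i=F_0\tilde\zeta_i+\epsilon B\tilde a_i,$$
$$\tilde\delta_i=\alpha\tilde\phi_i+\alpha\Lambda\tilde\zeta_i-\epsilon\Lambda\tilde x_i,\qquad[\phi-\phi^\circ]_t\le C\ell[\tilde\zeta]_t .$$
Gronwall's inequality yields $[\tilde x]+[\tilde a]\le C_\ell(1+[\tilde\phi^\circ])$. Since $[\tilde\zeta]\le C\epsilon[\tilde a]$, (18) follows. □

### C. Asymptotic Optimality

**Theorem 1.** Assume (R), and let $\sigma$ be arbitrary. Then $\mathcal L_N\ge\Delta-C/N$ for large $N$, and
$$\lim_{N\to\infty}\mathcal L_N=\Delta .$$
The limit is approached by laws of the form (16). Moreover:

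1. if $\theta<1$, then $\mathcal L_N=O(1/N)$;
2. if $\theta=1$, then $\mathcal L_N=O(N^{-2/3})$;
3. if $\theta>1$, then $\Delta>0$.

Hence decentralized laws with asymptotic robust social optimality exist if and only if $\theta\le1$.

*Proof.* See Appendix A. □

Under (N), the bounded real lemma [10] states that, for $\lambda>0$, the equation
$$\dot D_\lambda+F^TD_\lambda+D_\lambda F+\lambda^{-1}D_\lambda^2+\Lambda^T\Lambda=0,\qquad D_\lambda(T)=0,\tag{19}$$
has a solution on $[0,T]$ exactly when $\lambda>\theta^2$. This solution is nonnegative. For such $\lambda$, put
$$\kappa(\lambda,\Sigma)=\operatorname{tr}(D_\lambda(0)\Sigma)+\int_0^T\operatorname{tr}(D_\lambda\sigma\sigma^T)\,dt,$$
and put $\kappa=\infty$ otherwise. Let $\Sigma_N=\frac1N\sum_i\operatorname{Cov}(x_{i0})$ and
$$\Psi_N(c,\Sigma)=\inf_{\lambda\ge1}\big\{c(\lambda-1)^2+\kappa(\lambda,\Sigma)/N\big\}.$$

**Theorem 2.** Assume (R) and (N). Then $\mathcal L_N(\hat\gamma)=\kappa(1,\Sigma_N)/N$, which is infinite if $\theta\ge1$. Furthermore,
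$$\Psi_N(c,\Sigma)-CN^{-2}\le\mathcal L_N\le\Psi_N(C,\Sigma_N)\tag{20}$$
holds with $\Sigma=0$, and with $\Sigma=\Sigma_N$ if the initial states are Gaussian. In particular:

1. If $\theta<1$ and $\Lambda\not\equiv0$, then $\mathcal L_N\asymp1/N$. For Gaussian initial states, $\mathcal L_N=\kappa(1,\Sigma_N)/N+O(N^{-2})$.
2. If $\theta=1$, then $\mathcal L_N\asymp N^{-2/3}$ for Gaussian initial states with a common nonsingular covariance. For deterministic initial states, $\mathcal L_N\asymp N^{-1}\log N$.

*Proof.* See Appendix B. □

For a kernel $L(t,s)$, $s\le t$, write $(Lk)(t)=\int_0^tL(t,s)k(s)\,ds$ and $|L|_\sigma^2=\iint\operatorname{tr}(L\sigma\sigma^TL^T)\,ds\,dt$.

**Theorem 3.** Assume (R), (N), and $\Phi(0,d)\ge0$ for all $d$. The last condition holds if $G^TG\le\bar Q$, and in particular if $G=0$. Then
$$\Delta=\min\big\{|L|_\sigma^2:\ \Phi(k,Lk)\le0\text{ for all }k\big\},\tag{21}$$
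and affine laws achieve a loss of at most $\Delta+CN^{-1/2}$.

*Proof.* See Appendix C. □

We now return to the formulation of [1], in which $u$ is a fixed process. Its concavity assumption (A2′) is

**(U)** For $u=0$ and $t_0=0$, the right side of (8) is at most $-c\|f\|^2$.

**Theorem 4.** Assume (U). Then (R) holds. Let $u^0$ and $e^0$ be generated by $\hat\gamma$ under a drift $f^0$ with $\|e^0\|^2+\|f^0-\bar p\|^2=O(1/N)$; the drift $f^0=\bar p-Ge^0$ always qualifies. Then
$$0\le\sup_f\mathcal J(u^0,f)-\inf_u\sup_f\mathcal J(u,f)=O(1/N),$$
where $u$ ranges over all square-integrable adapted control processes.

*Proof.* Wherever $\Pi$ exists, $z^T\Pi(t)z$ is nonnegative and is at most the supremum over $f$ of the noiseless cost from $(t,z)$ with $u=0$ and $\eta=0$. By (U), that supremum is at most $C|z|^2$. This proves (R).

For $f^0=\bar p-Ge^0$ we have $de^0=\bar Ae^0dt+\sigma dW^{(N)}$, so this drift qualifies.

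The choice $w=0$ shows that the infimum is at least $V_N$. Under $(u^0,f^0)$ we have $\delta_i=0$ and $\|v^0\|+\|w^0\|=O(N^{-1/2})$. Keep $u^0$ fixed and take $f=f^0+h$. Then $\tilde\delta_i$ remains zero, and
$$v=v^0+B^T\Pi z,\qquad w=w^0+h-\Pi z,\qquad\dot z=(A+G)z+h,\quad z(0)=0 .$$
By (6), (8) and (U),
$$\mathcal J-V_N\le C/N+CN^{-1/2}\|h\|-c\|h\|^2\le C'/N.\qquad\square$$

**Remark 1.** Theorem 4 covers the control constructed in [1]. In the notation of that paper, $v+P\bar x+\bar s$ solves a homogeneous linear equation and vanishes at $T$. Hence its $l$ is zero, its $v$ is our $\bar p$, and its law is $\hat\gamma$. Its worst-case drift qualifies as $f^0$ by [1, Lemma II.2]. Our result needs neither (A3) nor (A4) of [1], nor the convexity hypothesis made there.

## III. Robust Social Control over an Infinite Horizon

Let $T=\infty$ and $H=0$. Insert the weight $e^{-\rho t}$, with $\rho>0$, in (2) and in all norms. Laws are Lipschitz on bounded intervals, and drifts have finite norm. The cost is $+\infty$ if some state or input has infinite norm.

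In the equations for $K,\Pi,g,g_0$, replace each derivative $\dot X$ by $-\rho X$. Assume

**(I)** The resulting Riccati equations have solutions $K,\Pi\ge0$ for which $\bar A-\frac\rho2I$ and $F_0-\frac\rho2I$ are Hurwitz, and $(\bar Q,A+G-\frac\rho2I)$ is detectable.

For finite cost, (6) holds with the discounted constant $V_N$, and so does (8) for signals of finite norm. Let $\theta_T$ be the norm of $\Theta$ on $[0,T]$, and let $\theta_\infty=\sup_T\theta_T$.

**Theorem 5.** Assume (I). Then $V_N$ is the centralized value, and the following hold.

1. If $\theta_\infty\le1$, the equation $\rho D=F^TD+DF+D^2+\Lambda^T\Lambda$ has a solution $D\ge0$ such that
$$\mathcal L_N(\hat\gamma)\le\kappa_N/N,\qquad\kappa_N=\operatorname{tr}(D\Sigma_N)+\rho^{-1}\operatorname{tr}(D\sigma\sigma^T).$$
Under (N) and with Gaussian initial states, $N\mathcal L_N-\kappa_N\to0$.
2. Under (N), if $\theta_\infty>1$, then $\liminf\mathcal L_N>0$.

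If (U) holds and $A-\frac\rho2I$ and $A+G-\frac\rho2I$ are Hurwitz, then (I) and the conclusion of Theorem 4 hold.

*Proof.* See Appendix D. □

The last three conditions are a subset of the hypotheses of [1, Theorem III.2]. Over the infinite horizon, the rate does not deteriorate at the threshold.

## IV. Examples

**Example 1.** Let $A=G=\Gamma=\eta=0$ and $B=Q=H=\sigma=1$, and put $\tau=T-t$. Then
$$K=1,\qquad\Pi=1+\tau,\qquad F=\Lambda=\tau,\qquad D_1=\tan\tau-\tau .$$
Assumption (R) holds for every $T$, whereas (U) holds only for $T<\pi/4$.

The threshold $\theta=1$ occurs at $T=\pi/2$. Indeed, the function $X_1$ of Appendix B is $\cos\tau$, and its sign change persists when $\lambda$ is slightly increased. For deterministic initial states:

- If $T<\pi/2$, then $N\mathcal L_N\to-\log\cos T-T^2/2$.
- If $T=\pi/2$, then $\mathcal L_N\asymp N^{-1}\log N$.
- If $T>\pi/2$, then $\mathcal L_N$ tends to the positive number (21).

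**Example 2.** Let $A=G=H=\eta=0$, $Q=\Gamma=\sigma=1$ and $B=1/2$. Then $\bar Q=\Pi=0$. All hypotheses of [1, Theorem II.4] hold for every $T$, with $P=\tilde P=0$ there.

Here $\Lambda=-\tanh(\tau/2)$ and $F=\Lambda/2$. The input $w\equiv1$ gives $\xi\ge2(1-e^{-t/2})$, so $\liminf_{T\to\infty}\theta\ge2$. For large $T$, the law $\hat\gamma$ therefore has infinite worst-case cost in closed loop, and no decentralized law is asymptotically optimal. So the fixed-process guarantee of [1] does not by itself give closed-loop robustness.

## V. Concluding Remarks

Over a finite horizon, decentralized feedback is asymptotically as robust as centralized feedback exactly when $\theta\le1$. In every regime the least loss converges to the one-agent value (13).

Three questions remain open. We do not know whether linear laws attain $\Delta$ without the convexity condition of Theorem 3. For degenerate noise, we have not shown that the rates in Theorem 1 are sharp. Over the infinite horizon, the necessity of $\theta_\infty\le1$ is proved only under (N).

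## Appendix A. Proof of Theorem 1

**Step 1: the lower bound.** Fix a decentralized law, and write $\delta_i=\psi_i(x_{i0},y_i)$. Define the causal functional
$$\phi(y)=\frac1N\sum_i\mathbb E\psi_i(x_{i0},y).$$
For deterministic $k$, apply the drift $f=\bar p-Ge+k$. By (10) the $\delta_i$ are then independent, and $\mathbb E\delta^{(N)}=d(k)$.

Put $\bar s=[\delta-\mathbb E\delta]^2$. Jensen's inequality gives $\bar s\ge s(k)$. Independence and (7) give
$$[\tilde\delta]^2\ge(1-1/N)\bar s,\qquad\|e-\mathbb Ee\|^2\le C(1+\bar s)/N .$$
Separating means from fluctuations in (6), we obtain, with $\beta^2=1-C/N>0$,
$$\mathcal L_N(\gamma)+C/N\ge\beta^2s(k)+\Phi(k,d(k))\qquad\text{for all }k.\tag{A.1}$$

To remove the factor $\beta^2$, let $W'$ be an independent Brownian motion and set
$$\phi'(y)=\beta^{-1}\,\mathbb E'\phi\big(\beta y+\sqrt{1-\beta^2}\,\sigma W'\big).$$
Its mean response is $\beta^{-1}d(\beta k)$. This averaging multiplies the $j$th Wiener chaos of $\phi^{\beta k}$ by $\beta^{j-1}$, so its variance is at most $s(\beta k)$. Applying (A.1) at $\beta k$ gives
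$$\Delta\le\beta^{-2}\big(\mathcal L_N(\gamma)+C/N\big).$$
Hence $\mathcal L_N\ge\Delta-C/N$.

**Step 2: the upper bound.** Fix $\phi$ for which the supremum $\bar V$ in (13) is finite, and use (16) with small $\epsilon>0$. In this step $C$ may depend on $\phi$, but not on $\epsilon$, $N$ or the drift. Since
$$|\phi(\mathcal Ik+\sigma W_i)-\phi(\mathcal Ik)|\le C\sup_t|W_i|,\tag{A.2}$$
both $s(k)$ and $[\tilde\phi^\circ]$ are bounded by $C$.

Let $|\cdot|_2$ be the pathwise $L^2$ norm. Let $d_N(k)$ and $s_N(k)$ be the empirical mean and variance in $L^2$ of the functions $\phi(\mathcal Ik+\sigma W_i)$. Put
$$\omega_N=\sup_k\big\{|d_N(k)-d(k)|_2^2+|s_N(k)-s(k)|-\epsilon^4|k|_2^2\big\}\ge0.$$
We claim that $\mathbb E\omega_N\to0$.

For $|k|_2\le M$, the paths $\mathcal Ik$ form a totally bounded set in the supremum norm. A finite net, the Lipschitz property and the law of large numbers handle these $k$. For $|k|_2>M$, (A.2) bounds the expression in braces by
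$$C\Big(1+\frac1N\sum_i\sup_t|W_i|^2\Big)-\epsilon^4M^2 .$$
By uniform integrability, the mean of its positive part tends to zero as $M\to\infty$, uniformly in $N$. This proves the claim.

Take $N\ge\epsilon^{-4}$ so large that $\mathbb E\omega_N\le\epsilon^4$. Evaluate pathwise at $k^\circ$ and use (18). For every drift,
$$\|\phi^{(N)}-d(k^\circ)\|\le C\epsilon+\epsilon^2\|k^\circ\|,\qquad[\tilde\delta]^2\le\mathbb Es(k^\circ)+C\epsilon+\epsilon^4\|k^\circ\|^2 .$$
Also $\|\phi^{(N)}\|_t\le C(1+\|k^\circ\|_t)$. Hence (17) and Gronwall's inequality give $\|k^\circ\|\le C(1+\|w\|)$. Comparing (17) with (12),
$$\|v^\circ\|^2-\|w\|^2\le\mathbb E\Phi(k^\circ,d(k^\circ))+C(\epsilon+\epsilon^2\|w\|)(1+\|w\|).$$
Now $s+\Phi\le\bar V$, $s\le C$ and $\epsilon\le1-\alpha^2\le2\epsilon$. Therefore
$$\begin{aligned}\mathcal J-V_N&=[\tilde\delta]^2+\alpha^2(\|v^\circ\|^2-\|w\|^2)-(1-\alpha^2)\|w\|^2\\&\le\bar V+C\epsilon(1+\|w\|)-(\epsilon-C\epsilon^2)\|w\|^2\le\bar V+C'\epsilon .\end{aligned}$$
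Let $N\to\infty$, then $\epsilon\to0$, and then minimize over $\phi$. This gives $\limsup\mathcal L_N\le\Delta$.

**Step 3: the case $\theta\le1$.** Use (16) with $\phi=\phi_\lambda$ and $\theta^2<\lambda\le2$. Since $\Omega\sigma=0$, we have $\tilde\phi^\circ_i=0$, and (18) gives $[\tilde\delta]\le C\epsilon$.

Linearity gives $\phi^{(N)}=\phi_\lambda(\mathcal Ik^\circ)$. Hence (14) and (17) yield $\|v^\circ\|\le\sqrt\lambda\|w\|+CN^{-1/2}$. If $\alpha^2\lambda<1$, maximizing over $\|w\|$ in (6) gives
$$\mathcal L_N\le C\epsilon^2+\frac{C}{N(1-\alpha^2\lambda)}.$$
For $\theta<1$, take $\epsilon=0$ and $\lambda\in(\theta^2,1)$. For $\theta=1$, take $\epsilon=N^{-1/3}$ and $\lambda=1+\epsilon$, so that $1-\alpha^2\lambda\ge\epsilon$.

**Step 4: the case $\theta>1$.** Write $\Phi_t$ for (12) integrated up to $t$. By (11), there are $t$ and a function $k^*$ with values in $\operatorname{ran}\sigma$ such that $\Phi_t(k^*,0)>0$.

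Let $\phi$ have finite value $\bar V$ in (13). Solve (12) with $d=d(k)$ and $k=\Xi e$ by Picard iteration, and call the resulting signal $k^0$. With $v=d(k^0)+\Lambda e$, we have
$$s(k^0)+\|v\|^2\le\bar V,\qquad\dot e=F_0e+Bv .$$
It follows that $\|k^0\|+\|\phi^{k^0}\|\le C\sqrt{\bar V}$.

Now take $k=k^0+k^*$ on $[0,t]$, and continue with $k=\Xi e$ after $t$. Let $\sigma^+$ be the pseudoinverse of $\sigma$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$\|d(k)\|_t\le\|\phi^{k^0}\|\exp\big(\tfrac12\|\sigma^+k^*\|_t^2\big)\le C\sqrt{\bar V}.$$
The part of $\Phi$ after time $t$ is nonnegative. Thus
$$\bar V\ge\Phi_t(k,d(k))\ge\Phi_t(k^*,0)-C\big(\sqrt{\bar V}+\bar V\big).$$
This bounds $\bar V$ away from zero, uniformly in $\phi$. □

## Appendix B. Proof of Theorem 2

Suppose that $d\xi=(F\xi+w)dt+\sigma dW^{(N)}$ and $\mathbb E\xi(0)\xi(0)^T=\Sigma/N$. For $\lambda>\theta^2$, Itô's formula gives
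$$\|\Lambda\xi\|^2-\lambda\|w\|^2=\kappa(\lambda,\Sigma)/N-\lambda\|w-\lambda^{-1}D_\lambda\xi\|^2.\tag{B.1}$$

**Step 1: blow-up of $\kappa$.** Let $\theta>0$ and $\lambda\downarrow\theta^2$. Then $\int\operatorname{tr}D_\lambda\to\infty$. Otherwise (9) and compactness would give a solution of (19) at $\lambda=\theta^2$.

Let $\dot X_\lambda=(F+\lambda^{-1}D_\lambda)X_\lambda$ with $X_\lambda(T)=I$. The pair $(X_\lambda,D_\lambda X_\lambda)$ solves a linear system whose coefficients are affine in $1/\lambda$. So $\det X_\lambda(0)$ extends analytically to all $\lambda>0$. Liouville's formula reads
$$\log\det X_\lambda(0)=-\int_0^T\operatorname{tr}(F+\lambda^{-1}D_\lambda)\,dt .$$
The determinant therefore has a zero of finite order at $\theta^2$, and (N) gives
$$\kappa(\lambda,0)\asymp\log\frac1{\lambda-\theta^2}.\tag{B.2}$$

Let $\Theta_0z=\Lambda\xi$, where $\dot\xi=F\xi$ and $\xi(0)=z$. Then
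$$z^TD_\lambda(0)z=\max_w\big\{\|\Theta_0z+\Theta w\|^2-\lambda\|w\|^2\big\}=\lambda\big\langle\Theta_0z,(\lambda-\Theta\Theta^*)^{-1}\Theta_0z\big\rangle .$$
The operator $\Theta$ is compact. Let $h$ be a top eigenvector of $\Theta\Theta^*$, and put $p=\Theta^*h$. The state $\xi$ driven by $p$, together with $p$, solves the homogeneous system
$$\dot\xi=F\xi+p,\qquad\dot p=-F^Tp-\theta^{-2}\Lambda^T\Lambda\xi,\qquad\xi(0)=0 .$$
Hence $\Theta_0^*h=p(0)\ne0$. Consequently, for fixed $\Sigma>0$,
$$\kappa(\lambda,\Sigma)\asymp(\lambda-\theta^2)^{-1}.\tag{B.3}$$

**Step 2: the upper bounds.** Under $\hat\gamma$ we have $\delta_i=0$, and $e$ solves the equation for $\xi$. Every square-integrable adapted $w$ arises from some drift. So (B.1) gives the formula for $\mathcal L_N(\hat\gamma)$; for $\theta\ge1$, let $\lambda\downarrow\theta^2$.

Next use (16) with $\phi=0$ and $\alpha=\lambda^{-1/2}$, where $\lambda\ge1$. Then $e^\circ$ solves the equation for $\xi$. By Lemma 3 and (B.1),
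$$\mathcal J-V_N\le C(\lambda-1)^2+\lambda^{-1}\big(\|\Lambda e^\circ\|^2-\lambda\|w\|^2\big)\le C(\lambda-1)^2+\kappa(\lambda,\Sigma_N)/N .$$

**Step 3: a single agent learns little.** Assume first that the initial states are Gaussian, and put $\Sigma=\Sigma_N$. Fix a law and $\lambda>\theta^2$.

Let $\xi(0)=e(0)$ and $w=\lambda^{-1}D_\lambda\xi$, and apply the drift $f=\bar p+\Pi e+w$. The process $\xi$ is centered Gaussian and does not depend on the law. Put
$$b=\|w\|^2,\qquad a=b+1/N,\qquad\mathcal R=[\tilde\delta]^2+\|v\|^2 .$$
Then $\|\Lambda\xi\|^2\le2\theta^2b+C/N$. We claim that, with $C_1$ independent of $\lambda$ and of the law,
$$\mathcal R\ge\|\Lambda\xi\|^2-C_1a^2.\tag{B.4}$$
We may suppose that $\mathcal R\le\|\Lambda\xi\|^2$. The last form of (7) then gives $\|k\|^2\le Ca$.

By (7), $v=\Lambda\xi+U\delta^{(N)}$, where $Ud=d+\Lambda z$ with $\dot z=Fz+Bd$ and $z(0)=0$. The Volterra operator $U$ has a bounded inverse. Put $\chi=U^*\Lambda\xi$, and let $\mathcal Y_i$ be the $\sigma$-field generated by $x_{i0}$ and the path $y_i$. Since $\delta_i$ is $\mathcal Y_i$-measurable,
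$$\mathcal R\ge\|\Lambda\xi\|^2+\frac2N\sum_i\langle\chi,\delta_i\rangle+c[\delta]^2\ge\|\Lambda\xi\|^2-\frac1{cN}\sum_i\|\mathbb E(\chi\mid\mathcal Y_i)\|^2.\tag{B.5}$$
Write $\chi=\sum_j\chi_j$, where $\chi_j$ is linear in $(x_{j0}-\bar x_0,W_j)$. By independence, $\sum_j\|\chi_j\|^2=\|\chi\|^2\le Ca$.

We use the following inequality [12, Proposition 1]. A Brownian motion with adapted drift $h$ has relative entropy at most $\frac12\|h\|^2$ with respect to Wiener measure.

Let $\mu$ be the joint law of all initial states, the $W_j$ with $j\ne i$, and $y_i$. Let $\mu_0$ be the same law with $y_i$ replaced by $\sigma W_i$. Applying the inequality conditionally to (10) gives
$$\operatorname{Ent}(\mu\mid\mu_0)\le\tfrac12\|\sigma^+k\|^2\le Ca .$$

Let $Z$ be a coordinate of $\chi-\chi_i$ in an orthonormal basis of $L^2$. Let $\nu>0$ be its variance, and put $\hat Z=\mathbb E(Z\mid\mathcal Y_i)$. Under $\mu_0$, the variable $Z$ has the same Gaussian law and is independent of $\mathcal Y_i$. Hence $\exp\big((\hat ZZ-\hat Z^2/2)/\nu\big)$ has $\mu_0$-mean one. The variational formula for entropy then yields
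$$\mathbb E\hat Z^2\le2\nu\operatorname{Ent}(\mu\mid\mu_0).$$
Summing over coordinates gives $\|\mathbb E(\chi-\chi_i\mid\mathcal Y_i)\|^2\le Ca^2$. The terms $\chi_i$ contribute at most $Ca/N\le Ca^2$ to (B.5). This proves (B.4).

For general initial states, take $\xi(0)=0$ and $\Sigma=0$, and add all initial states to $\mathcal Y_i$. Then $v=\Lambda\xi+U(\delta')^{(N)}$, where $\delta_i'=\delta_i+U^{-1}\Theta_0e(0)$. These variables are $\mathcal Y_i$-measurable and have the same deviations as the $\delta_i$. The argument applies to them unchanged.

**Step 4: the choice of $\lambda$.** By (6), (B.1) and (B.4),
$$\mathcal L_N(\gamma)\ge\kappa(\lambda,\Sigma)/N+(\lambda-1)b-2C_1b^2-2C_1N^{-2}.$$
The function $b=b(\lambda)$ is continuous, and (B.1) gives
$$0\le\kappa(\lambda,\Sigma)/N\le(2\theta^2-\lambda)b+C/N .$$
Thus $b$ is bounded for large $\lambda$. If $\theta\ge1$, Step 1 also shows that $b\to\infty$ as $\lambda\downarrow\theta^2$.

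In all cases, the intermediate value theorem gives $\lambda\ge1$ with $\lambda>\theta^2$ and $\lambda-1=4C_1b(\lambda)$. At this point,
$$(\lambda-1)b-2C_1b^2=(\lambda-1)^2/(8C_1),$$
which proves the lower bound in (20).

If $\theta<1$, then $\kappa$ is Lipschitz in $\lambda\in[1,2]$, uniformly for bounded $\Sigma$. Hence $\Psi_N(c,\Sigma)=\kappa(1,\Sigma)/N+O(N^{-2})$. Also $\kappa(1,0)>0$ unless $\Lambda\equiv0$. This gives statement 1. Statement 2 follows by inserting (B.3) or (B.2) into (20). □

## Appendix C. Proof of Theorem 3

Apply (8) with $z=e$, $u=d-B^TKe$ and $f=-Ge$. It gives
$$\Phi(0,d)=\int_0^T\big(|e|^2_{\bar Q}-|Ge|^2+|u|^2\big)dt+|e(T)|_H^2,$$
which proves the stated sufficient condition.

Under the hypothesis, $\Phi(k,\cdot)$ is convex. The feasible set in (21) is therefore closed and convex. It contains the kernel $L_*$ of $\phi_*$, for which $\Phi(k,L_*k)\le-c\|k\|^2$. Let $\Delta_L$ be the minimum in (21), attained at $L_0$.

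**Upper bound.** Approximate $(1-\epsilon)L_0+\epsilon L_*$ by a $C^1$ kernel $L$ such that
$$|L|_\sigma^2\le\Delta_L+C\epsilon,\qquad\Phi(k,Lk)\le-c\epsilon\|k\|^2 .$$
Use the law $\delta_i(t)=\int_0^tL(t,s)\,dy_i(s)$. Then $[\tilde\delta]^2\le|L|_\sigma^2$. The processes $v$ and $w$ differ by $O(N^{-1/2})$ in norm from the two signals in $\Phi(k,Lk)$. Therefore
$$\mathcal J-V_N\le\Delta_L+C\epsilon-c\epsilon\|k\|^2+CN^{-1/2}\|k\|+C/N .$$
Taking $\epsilon=N^{-1/2}$ gives a loss of at most $\Delta_L+CN^{-1/2}$. By Theorem 1, $\Delta\le\Delta_L$.

**Lower bound.** Fix $\Delta'<\Delta_L$. The ball $\{|L|_\sigma^2\le\Delta'\}$ is weakly compact, and each constraint in (21) is weakly closed. So finitely many constraints, given by nonzero $k_1,\dots,k_m$, already exclude this ball.

The kernel $L_*$ satisfies these constraints strictly, so Lagrange duality applies. Absorbing the square roots of the multipliers into the $k_j$, we get
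$$|L|_\sigma^2+\sum_j\Phi(k_j,Lk_j)\ge\Delta'\qquad\text{for all }L.\tag{C.1}$$

Let $\phi$ be any causal functional. Write the first Wiener chaos of $\phi^k(t)$ as $\int_0^tL^k(t,s)\sigma\,dW(s)$. Then $|L^k|_\sigma^2\le s(k)\le C_\phi$. By the Cameron–Martin formula, the derivative of $d$ at $k$ in a direction $h$ is $L^kh$.

Take $k=\sum_jZ_jk_j$ with independent standard normal $Z_j$, and put $\bar L=\mathbb E_ZL^k$. Gaussian integration by parts gives $\mathbb E_Z[Z_jd(k)]=\bar Lk_j$. Thus $d'=d(k)-\bar Lk$ is uncorrelated with the $Z_j$. By Jensen's inequality and (C.1),
$$\mathbb E_Z\big\{s(k)+\Phi(k,d(k))\big\}\ge|\bar L|_\sigma^2+\sum_j\Phi(k_j,\bar Lk_j)+\mathbb E_Z\Phi(0,d')\ge\Delta' .$$
Hence $\Delta\ge\Delta_L$. □

## Appendix D. Proof of Theorem 5

**Two preliminary facts.** First, put $A_Z=A+G-SZ$ for a symmetric matrix $Z$. Suppose that $X\ge0$ satisfies
$$\rho X=A_Z^TX+XA_Z+X^2+\bar Q+ZSZ.\tag{D.1}$$
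Then $A_Z-\frac\rho2I$ is Hurwitz. Indeed, an eigenvector $z$ of $A_Z$ whose eigenvalue has real part at least $\rho/2$ would satisfy $\bar Qz=0$ and $B^TZz=0$. This contradicts detectability.

Second, any drift on $[0,T]$ can be continued so that the remaining contribution to (6) is nonnegative. For $t\ge T$, take $f=\Pi m+g$, where
$$dm=\big(F_0m-(S-I)g\big)dt+\sigma dW^{(N)},\qquad m(T)=x^{(N)}(T).$$
This drift has finite norm by (I). If the cost is finite, apply (8) to $z=x^{(N)}-m$, with input $u^{(N)}+B^T(\Pi m+g)$ and zero drift. It shows that the discounted integral of $|v|^2-|w|^2$ over $[T,\infty)$ is nonnegative.

Taking $T=0$ shows that every law, and every control process, has worst-case cost at least $V_N$. Equation (D.1) holds with $X=Z=\Pi$. So the centralized law $\delta_i=-\Lambda e$ is stabilizing, and it attains $V_N$.

**The upper bound.** Suppose that $\theta_\infty\le1$. Any state $z$ of $\dot\xi=F\xi+w$ can be reached from zero in unit time with energy at most $C|z|^2$. By time invariance, the noiseless system started at $z$ therefore satisfies
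$$\|\Lambda\xi\|_T^2-\|w\|_T^2\le C|z|^2\qquad\text{for all }T\text{ and }w.$$
Let $D^{(T)}$ solve (19) with $\lambda=1$ and with $F-\frac\rho2I$ in place of $F$. Wherever it exists, it represents the supremum of this expression over the remaining horizon. It is thus bounded uniformly in $T$ and cannot escape, which also gives $\theta_T<1$.

The matrices $D^{(T)}$ increase with $T$ to a solution $D\ge0$ of the algebraic equation. Adding the equations for $\Pi$ and $D$ gives (D.1) with $X=\Pi+D$ and $Z=K$. So $\hat\gamma$ is stabilizing. Itô's formula for $e^{-\rho t}|e(t)|_D^2$ now yields $\mathcal L_N(\hat\gamma)\le\kappa_N/N$.

**The lower bounds.** Assume (N), and fix $T$. By the second preliminary fact, the loss is at least the loss that can be forced on $[0,T]$. The lower-bound proof in Appendix B uses only (6), (7) and (10). It therefore applies on $[0,T]$ with discounted norms, and with constants depending on $T$.

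If $\theta_T>1$ for some $T$, it gives $\liminf\mathcal L_N\ge c_T(\theta_T^2-1)^2>0$. If $\theta_\infty\le1$ and the initial states are Gaussian, it gives
$$N\mathcal L_N\ge\operatorname{tr}\big(D^{(T)}(0)\Sigma_N\big)+\int_0^Te^{-\rho t}\operatorname{tr}\big(D^{(T)}(t)\sigma\sigma^T\big)dt-C_T/N .$$
Let $N\to\infty$ and then $T\to\infty$.

**Fixed control processes.** Under the last hypotheses of the theorem, the equation for $K$ has a stabilizing solution, and detectability is automatic. By (U), the zero feedback achieves an $H_\infty$ norm below one for the stable mean system. The state-feedback $H_\infty$ theorem [15] then gives a stabilizing solution $\Pi\ge0$. Thus (I) holds.

The estimates in the proof of Theorem 4 remain valid, because $\bar A-\frac\rho2I$ and $A+G-\frac\rho2I$ are Hurwitz. □
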